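\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\pgl}{\mathfrak{pgl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lie}{\operatorname{Lie}}
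\newcommand{\End}{\operatorname{End}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\parindent=0pt
\addtolength{\parskip}{0.5\baselineskip}
\pagestyle{plain}

\title{The Lie algebras with the Richardson property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kk$ be an algebraically closed field of characteristic $p>0$. We determine, up to isomorphism, all Lie algebras over $\kk$ which embed into some $\gl(V)$ with an invariant complement. They are the direct sums of one-dimensional algebras, simple Lie algebras of algebraic groups in very good characteristic, algebras $\gl_n$ with $p\mid n$ and, when $p=2$, two-dimensional non-abelian algebras. The same list is obtained in the restricted category. This proves a conjecture of Premet in every characteristic (the case $p>3$ is due to Premet) and shows that its irreducibility hypothesis is needed precisely when $p=2$. It also extends the Block--Zassenhaus classification of Lie algebras with a non-degenerate trace form to characteristics $2$ and $3$.
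\end{abstract}
\maketitle

\section{Background and the statement of the main results}

\subsection{Conventions}
The ground field $\kk$ is algebraically closed of characteristic $p>0$, and all Lie algebras and modules are finite dimensional. They are \emph{not} assumed to be restricted unless we say so. We write $\z(\LL)$ for the centre of a Lie algebra $\LL$ and $\fc_\LL(S)$ for the centraliser of $S$ in $\LL$. A nonzero Lie algebra is \emph{indecomposable} if it is not a direct sum of two nonzero ideals. If $\LL$ is indecomposable and non-abelian, then $\z(\LL)\subseteq[\LL,\LL]$. Matrix units are denoted by $e_{ij}$, and $\fb:=\kk e_{11}\oplus\kk e_{12}\subset\gl_2$ is the two-dimensional non-abelian restricted Lie algebra.

The prime $p$ is \emph{good} for a root system if it is not a coefficient of the highest root of any component, and \emph{very good} if, in addition, no component has type ${\rm A}_{n-1}$ with $p\mid n$. A connected reductive group $G$ is \emph{standard} if $p$ is good for $G$, its derived subgroup is simply connected, and $\Lie(G)$ carries a non-degenerate $G$-invariant symmetric bilinear form.

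\subsection{The Richardson property and trace forms}
A faithful $\LL$-module $V$ is called \emph{Richardson} if $\gl(V)=\LL\oplus R$ for some subspace $R$ with $[\LL,R]\subseteq R$. We call $\LL$ a \emph{Richardson algebra} if it has such a module. The condition comes from Richardson's work on conjugacy classes \cite{Ri}. For a restricted Lie algebra with a restricted Richardson module, it forces each reduced enveloping algebra to be isomorphic, as an adjoint module, to the corresponding reduced symmetric algebra. This leads to an explicit description of support varieties; see \cite{P98}, \cite{PSk} and \cite[1.2]{P23}.

Premet conjectured in \cite[3.6]{P98} that a restricted Lie algebra with an \emph{irreducible} restricted Richardson module is isomorphic to the Lie algebra of a reductive group; see also \cite[Problem~7(c)]{BF}. He proved this for $p>3$ in \cite[Theorem~1.1]{P23}, by means of his classification of Lie algebras without sandwich elements. For an arbitrary restricted Richardson module he showed that the Cartan subalgebras of $\LL$ are toral, that $\LL/\z(\LL)$ is almost classical if $p>3$, and that every $1$-section of $\LL$ is $\fsl_2$ or $\mathfrak{psl}_3$ if $p=3$; see \cite[Theorem~2.2 and Corollary~2.3]{P23}.

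A module whose trace form is non-degenerate on $\LL$ is Richardson, since one can take $R=\LL^\perp$. The Lie algebras admitting such a module were classified for $p>3$ by Block and Zassenhaus \cite{BZ}, following work of Seligman; see \cite{Sel}. Garibaldi and Premet \cite{Gar} determined which simple algebraic groups have one. Earlier work on invariant forms in small characteristic includes that of Kaplansky \cite{Kap} and Brown's study of the Killing form in characteristic $3$ \cite{Br}.

\subsection{The statement of the main results}
Our first theorem imposes no condition on the characteristic or on the module.

\begin{Theorem}\label{A}
Let $p>0$ be arbitrary, and consider the following restricted Lie algebras:
\begin{itemize}
\item[(a)] the one-dimensional torus $\gl_1$;
\item[(b)] $\Lie(G)$, where $G$ is simple and simply connected and $p$ is very good for $G$;
\item[(c)] $\gl_n$, where $p\mid n$;
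\item[(d)] $\fb$, where $p=2$.
\end{itemize}
Then the following are true:
\begin{itemize}
\item[(1)] A Lie algebra has a Richardson module if and only if it is isomorphic to a direct sum of algebras from this list.
\item[(2)] A restricted Lie algebra has a restricted Richardson module if and only if it is isomorphic to such a direct sum as a restricted Lie algebra.
\end{itemize}
\end{Theorem}

Thus for $p>2$ the conclusion of Premet's conjecture holds without the irreducibility hypothesis. For $p=2$ the algebra $\fb$ shows that the hypothesis cannot be dropped. The conjecture itself holds in all characteristics, in the following sharp form.

\begin{Theorem}\label{B}
Let $p>0$ be arbitrary. A restricted Lie algebra $\LL$ has an irreducible restricted Richardson module if and only if $\LL\cong\Lie(G)$ as restricted Lie algebras, where $G$ is one of the following standard reductive groups:
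\begin{itemize}
\item[(i)] $G_0$ or $\GL_1\times G_0$, with $G_0$ semisimple and simply connected (possibly trivial) and $p$ very good for $G_0$;
\item[(ii)] $\GL_n$, with $p\mid n$.
\end{itemize}
Every such module is obtained by differentiating a rational representation of $G$.
\end{Theorem}

For $p>3$ this refines \cite[Theorem~1.1]{P23} by excluding the groups $G_0\times\GL_n$ with $G_0\ne1$ and $p\mid n$.

\begin{Corollary}\label{C}
Let $p>0$ be arbitrary. A Lie algebra has a representation with non-degenerate trace form if and only if it is isomorphic to a direct sum of algebras of types {\rm(a)}, {\rm(b)} and {\rm(c)}.
\end{Corollary}

\subsection{The method}
We make no use of the classification of Lie algebras without sandwich elements, or of any classification of simple modular Lie algebras. All information is drawn from the equivariant projection $\gl(V)\to\LL$. In Section~\ref{S2} we apply it to tangent spaces of nilpotent orbits, as Richardson did, and also to associative products. We then show that a Richardson module of least dimension satisfies a substitute for Schur's lemma. This allows us to work with centralisers of tori, for which $V$ is usually reducible. Section~\ref{S3} treats rank one. In Sections~\ref{S4} and \ref{S5} the root space decomposition is refined to a grading by the root lattice of a root system in characteristic zero. The theorems are proved in Sections~\ref{S6} and \ref{S7}.

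\section{General properties of Richardson modules}\label{S2}

\subsection{}
Let $V$ be a Richardson module for $\LL$ and let $\pi\colon\gl(V)\to\LL$ be an $\LL$-equivariant projection. Denote by $\widetilde\LL$ the set of all $X\in\gl(V)$ such that $\ad X$ commutes with $\pi$. This is a restricted subalgebra of $\gl(V)$ containing $\LL$ and $1_V$. In particular, it contains the semisimple and nilpotent parts $X_s$, $X_n$ of its elements. We have
\begin{equation}\label{inner}
[X,y]=\pi([X,y])=[\pi(X),y]\qquad(X\in\widetilde\LL,\ y\in\LL).
\end{equation}
Hence $X-\pi(X)$ centralises $\LL$, and $(\ad x)^p=\ad\pi(x^p)$ on $\LL$ for all $x\in\LL$.

Part (1) of the next lemma is a variant of \cite[Lemma~2.1]{P23}, which goes back to Jacobson. Part (2) is the tangent space argument of \cite{Ri}.

\begin{Lemma}\label{basic}
The following are true:
\begin{itemize}
\item[(1)] If $X\in\widetilde\LL$ is nilpotent and $e=\pi(X)$, then $e\in[e,\LL]$. If $p>2$, then also $e\in[e,[e,\LL]]$.
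\item[(2)] If $Y$ is an irreducible closed subvariety of $\widetilde\LL$ consisting of nilpotent operators, then $\pi(T_yY)\subseteq[\pi(y),\LL]$ for some $y\in Y$.
\item[(3)] Let $x\in\LL$, and suppose that $[x,\gl(V)]$ contains an invertible operator commuting with $x$. Then $p\mid\dim\LL$ and $\fc_\LL(x)\subseteq[x,\LL]$.
\end{itemize}
\end{Lemma}
\begin{proof}
(1) The Jordan normal form shows that $X\in[X,\gl(V)]$. If $p>2$, it also shows that a nonzero $X$ lies in an $\fsl_2$-triple, so that $X\in[X,[X,\gl(V)]]$. Now apply $\pi$ and \eqref{inner}.

(2) There are finitely many nilpotent $\GL(V)$-orbits, so one of them contains a nonempty open subset of $Y$. The orbit maps are separable. Hence $T_yY\subseteq[y,\gl(V)]$ for $y$ in that subset, and we apply $\pi$.

(3) If $[x,X]$ is invertible and commutes with $x$, then $X'=X[x,X]^{-1}$ satisfies $[x,X']=1_V$. The endomorphism $P\colon w\mapsto\pi(X'w)$ of $\LL$ then satisfies $[\ad x,P]=\Id_\LL$. Taking traces gives $p\mid\dim\LL$, and $w=[x,P(w)]$ for all $w\in\fc_\LL(x)$.
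\end{proof}

\subsection{}\label{sections}
In the restricted case the next lemma is contained in \cite[Theorem~2.2(1)]{P23}, and we follow the proof given there.

\begin{Lemma}\label{cartan}
Every Cartan subalgebra $\ft$ of $\LL$ is abelian and acts diagonalisably on $\LL$.
\end{Lemma}
\begin{proof}
Let $\LL=\ft\oplus\LL^1$ be the Fitting decomposition, let $x\in\ft$, and put $e=\pi(x_n)$. By \eqref{inner}, $\ad e$ is the nilpotent part of $\ad x$. So $e$ normalises $\ft$, whence $e\in\ft$. Lemma~\ref{basic}(1) gives $e\in\ft\cap[e,\LL]=[e,\ft]$. As $\ft$ is nilpotent, $e=0$. Thus $\ad x$ is semisimple, and being nilpotent on $\ft$ it vanishes there.
\end{proof}

Fix a Cartan subalgebra $\ft$ and write $\LL=\ft\oplus\bigoplus_{\alpha\in\Gamma}\LL_\alpha$, where $\Gamma\subset\ft^*\setminus\{0\}$ is the set of roots. For any subspace $\fa\subseteq\ft$, the sum of the nonzero $\fa$-weight spaces of $\LL$ is a $\fc_\LL(\fa)$-stable complement to $\fc_\LL(\fa)$. So $\fc_\LL(\fa)$ is a Richardson algebra with Cartan subalgebra $\ft$. This applies in particular to $\LL(\alpha):=\fc_\LL(\ker\alpha)$, where $\alpha\in\Gamma$.

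Likewise, if $\LL=\bigoplus_i\KK_i$ is a direct sum of ideals, then each $\KK_i$ is a Richardson algebra. In this situation $\ft=\bigoplus_i(\ft\cap\KK_i)$. Each root $\alpha$ is nonzero on exactly one $\ft\cap\KK_i$, and then $\LL_\alpha\subseteq\KK_i$.

\subsection{}
Let $\sigma\colon\LL^*\to\gl(V)$ be the transpose of $\pi$, defined by
\[
\tr(\sigma(\xi)X)=\xi(\pi(X))\qquad(\xi\in\LL^*,\ X\in\gl(V)).
\]
It is an injective homomorphism of $\LL$-modules. We call a Richardson module \emph{minimal} if its dimension is least possible.

\begin{Lemma}\label{minimal}
Suppose $\LL$ is indecomposable and $V$ is minimal.
\begin{itemize}
\item[(1)] Every element of $\widetilde\LL$ centralising $\LL$ is scalar. In particular, $\z(\LL)\subseteq\kk1_V$.
\item[(2)] If $\xi\in\LL^*$ is nonzero and vanishes on $[\LL,\LL]$, then $\sigma(\xi)$ is invertible and commutes with $\LL$. Moreover, $\dim\LL/[\LL,\LL]\le1$.
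\end{itemize}
\end{Lemma}
\begin{proof}
We claim that a nonzero proper submodule $V_1$ of $V$ is neither a direct summand nor stable under $\sigma(\LL^*)$. Suppose otherwise, put $V_2=V/V_1$, and let $\rho_i\colon\LL\to\gl(V_i)$ be the two representations. In either case, taking diagonal blocks gives $\LL$-homomorphisms $\sigma_i\colon\LL^*\to\gl(V_i)$ such that
\[
\xi(x)=\tr\big(\sigma_1(\xi)\rho_1(x)\big)+\tr\big(\sigma_2(\xi)\rho_2(x)\big)\qquad(\xi\in\LL^*,\ x\in\LL).
\]
Their transposes $\pi_i\colon\gl(V_i)\to\LL$ satisfy $\pi_1\rho_1+\pi_2\rho_2=\Id_\LL$. The adjoint module is indecomposable, so its endomorphism ring is local and some $\pi_i\rho_i$ is invertible. Then $V_i$ is Richardson, contrary to minimality.

If $X\in\widetilde\LL$ centralises $\LL$, then $\tr([X,\sigma(\xi)]Z)=-\xi([X,\pi(Z)])=0$ for all $Z\in\gl(V)$. So the eigenspaces of $X$ are stable under $\LL$ and $\sigma(\LL^*)$, which proves (1).

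Since $V$ is indecomposable, each element of $\End_\LL(V)$ is the sum of a scalar and a nilpotent operator. For $\xi$ as in (2), $\sigma(\xi)$ lies in $\End_\LL(V)$. If it were nilpotent, we would have $\xi(x)=\tr(\sigma(\xi)x)=0$ for all $x\in\LL$. Hence it is invertible. Taking the scalar part of $\sigma(\xi)$ now embeds $(\LL/[\LL,\LL])^*$ into $\kk$.
\end{proof}

\section{The case of rank one}\label{S3}

\subsection{}
In this subsection $p>2$. A \emph{standard triple} is a triple $(e,h,f)$ of nonzero elements with $[h,e]=2e$, $[h,f]=-2f$ and $[e,f]=h$. The simple restricted $\fsl_2$-modules are the rational $\SL_2$-modules $L(m)$ of dimension $m+1$, where $0\le m\le p-1$. We use the following classical fact; see \cite{Pol}, \cite{P91} and \cite[II.12]{Jan}. In the restricted category, $\operatorname{Ext}^1(L(a),L(b))$ vanishes unless $a+b=p-2$, and in that case it is the Frobenius twist of the natural $\SL_2$-module.

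\begin{Lemma}\label{sl2}
The following are true:
\begin{itemize}
\item[(1)] Let $M$ be a non-semisimple restricted $\fsl_2$-module with $\dim M\le p$. Then there are a standard triple $(e,h,f)$ in $\fsl_2$ and a vector $x\in M$ such that $fx=0$, $hx=\lambda x$ with $\lambda\ne1$, and $x,ex,\ldots,e^{p-1}x$ is a basis of $M$.
\item[(2)] For $0\le a,b,c\le p-1$, every $\fsl_2$-homomorphism $L(a)\otimes L(b)\to L(c)$ is $\SL_2$-equivariant.
\end{itemize}
\end{Lemma}
\begin{proof}
(1) The module $M$ must be a non-split extension of some $L(a)$ by $L(p-2-a)$. The group $\SL_2$ permutes the nonzero extension classes transitively, and one of them is represented by a baby Verma module. So $M$ is a baby Verma module for a suitable triple. The one with lowest weight $1$ is the simple module $L(p-1)$, whence $\lambda\ne1$.

(2) The $\fsl_2$-module $L(a)\otimes L(b)$ is generated by the tensor product of a highest and a lowest weight vector, and the eigenspaces of $h$ on $L(c)$ are lines. So the space of homomorphisms has dimension at most $1$, and $\SL_2$ acts trivially on it.
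\end{proof}

The next proof rests on the vanishing of the first obstruction to exponentiating a derivation in characteristic $p$; compare \cite{Ger}.

\begin{Lemma}\label{square}
Let $(e,h,f)$ be a standard triple in a Richardson algebra $\LL$, and let $x\in\LL$ satisfy $[f,x]=0$, $[h,x]=\lambda x$ and $(\ad e)^{p-1}x\ne0$. Suppose that, for some subspace $\fa\subseteq\fc_\LL(e)$, both $\kk f$ and $\kk x$ are full weight spaces for $\kk h+\fa$ on $\LL$. Then $\lambda=1$.
\end{Lemma}
\begin{proof}
Put $E=\ad e$ and define $D\in\End_\kk(\LL)$ by
\[
D(y)=\pi\Big(\sum_{i=1}^{p-1}\frac{(-1)^i}{i!\,(p-i)!}\,e^{p-i}ye^i\Big).
\]
In a free associative algebra over $\mathbb Q$, the operator inside the brackets differs from $(\ad e)^p/p!$ by the derivation $\ad(e^p)/p!$. The Leibniz rule therefore gives an identity with $p$-integral coefficients. Specialising it to $\gl(V)$ and applying $\pi$, we get
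\begin{equation}\label{cocycle}
D[y,w]-[Dy,w]-[y,Dw]=\sum_{i=1}^{p-1}\frac{[E^iy,E^{p-i}w]}{i!\,(p-i)!}\qquad(y,w\in\LL).
\end{equation}
As $D$ is homogeneous of degree $p$ in $e$, it commutes with $\ad h$ and $\ad\fa$. So it preserves $\kk f$ and $\kk x$, and the left side of \eqref{cocycle} vanishes for $(y,w)=(f,x)$. Since $Ef=h$, $E^2f=-2e$ and $E^3f=0$, the right side equals
\[
\frac{\lambda-2}{(p-1)!}\,E^{p-1}x-\frac{1}{(p-2)!}\,E^{p-1}x=(1-\lambda)E^{p-1}x.\qedhere
\]
\end{proof}

\subsection{}
We return to arbitrary $p$. The following result shows, in particular, that the alternative $\mathfrak{psl}_3$ in \cite[Corollary~2.3]{P23} does not occur.

\begin{Proposition}\label{rank1}
Let $\LL$ be a Richardson algebra and let $\alpha\in\Gamma$.
\begin{itemize}
\item[(1)] If $p>2$, then $\LL(\alpha)=\fs_\alpha\oplus\ker\alpha$ with $\fs_\alpha\cong\fsl_2$. In particular, $\Gamma\cap\kk\alpha=\{\pm\alpha\}$ and $\dim\LL_\alpha=1$.
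\item[(2)] If $p=2$, then $\LL(\alpha)=\ft\oplus\LL_\alpha$ is the direct sum of an abelian ideal and a copy of $\fb$ or $\gl_2$. In the first case $\dim\LL_\alpha=1$. In the second, $\dim\LL_\alpha=2$ and $[\LL_\alpha,\LL_\alpha]$ is a line in $\ker\alpha$.
\end{itemize}
\end{Proposition}
\begin{proof}
By Subsection~\ref{sections}, all root spaces of $\LL(\alpha)$ lie in one indecomposable summand, and the other summands are abelian. We may thus assume that $\LL=\LL(\alpha)$ is indecomposable and $V$ is minimal. Then $\z:=\z(\LL)=\ker\alpha$ is $0$ or $\kk1_V$. Put $\bar\LL=\LL/\z$. As $\LL$ is non-abelian, $\dim\bar\LL\ge2$.

\emph{Step 1: an element with small centraliser.}
The elements of $\ft\setminus\z$ have centraliser $\ft$. Hence $\fc_\LL(x)=\kk x\oplus\z$ for generic $x$, and then $\pi(x^p)\in\kk x\oplus\z$. The map $x\mapsto\pi(x^p)$ induces a homogeneous polynomial map of degree $p$ on $\bar\LL$. Its coordinates $F_i$ therefore satisfy $x_iF_j=x_jF_i$, and unique factorisation gives a homogeneous polynomial $\psi$ of degree $p-1$ such that
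\begin{equation}\label{psi}
(\ad x)^p=\psi(x)\ad x\qquad(x\in\LL).
\end{equation}
Since $\psi$ is nonzero on $\ft\setminus\z$, its zero locus $N\subset\LL$ is a hypersurface. For $x\in N$ the operator $x^p$ is scalar, by Lemma~\ref{minimal}(1).

If $\z=\kk1_V$, then $N$ is the sum of $\z$ and the variety of nilpotent operators in $\LL$. So that variety has a component $Y$ of dimension at least $\dim\LL-2$.

If $\z=0$, then $\pi(1_V)=0$. By Lemma~\ref{minimal}(1) and Jacobson's formula, there is $\chi\in\LL^*$ with $x^p-\pi(x^p)=\chi(x)^p1_V$ for all $x\in\LL$. The linear map $x\mapsto x-\chi(x)1_V$ is a section of $\pi$, and it carries a component of $N$ onto a variety $Y\subset\widetilde\LL$ of nilpotent operators.

In both cases Lemma~\ref{basic}(1),(2) yields $e\in N$ with $e\in[e,\LL]$ and $\dim[e,\LL]\ge\dim\bar\LL-1$. It follows that $e\notin\z$ and
\begin{equation}\label{regular}
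(\ad e)^p=0,\qquad\fc_\LL(e)=\kk e\oplus\z.
\end{equation}

\emph{Step 2: the case $p=2$.}
By \eqref{psi}, $\alpha$ is the only root, and \eqref{regular} gives $\dim\LL\le2+2\dim\z$. If $\z=0$, then $\LL\cong\fb$. Otherwise $\dim\ft=2$, $\dim\LL_\alpha\le2$ and $\z\subseteq\ft\cap[\LL,\LL]=[\LL_\alpha,\LL_\alpha]$. So $\dim\LL_\alpha=2$, $[\LL_\alpha,\LL_\alpha]=\z$ and $\LL\cong\gl_2$.

\emph{Step 3: a symmetric grading.}
From now on $p>2$. Choose $t\in\LL$ with $[t,e]=e$. Then $\psi(t)=1$, so $\LL=\bigoplus_{i\in\F_p}\LL_i$ is the sum of the eigenspaces of $\ad t$. For $x\in\LL_0$, equation \eqref{psi} gives
\[
\ad t+\psi(x)\ad x=\psi(t+x)(\ad t+\ad x).
\]
If $x\notin\kk t\oplus\z$, this forces $\psi(x)=1$. The same would hold for all nonzero multiples of $x$, which is absurd. Hence $\LL_0=\kk t\oplus\z$.

Let $0\ne x\in\LL_i$ with $i\ne0$. Comparing degrees in \eqref{psi} we get $\psi(x)=0$, so $x-\mu1_V$ is nilpotent for some $\mu\in\kk$. Since $\pi(1_V)\in\z$, taking components of degree $i$ in Lemma~\ref{basic}(1) gives $x\in[x,[x,\LL_{-i}]]$. So the bracket pairs $\LL_i$ and $\LL_{-i}$ non-degenerately into the line $\LL_0/\z$. In particular, $\dim\LL_i=\dim\LL_{-i}$, and $e$ belongs to a standard triple $(e,h,f)$ with $f\in\LL_{-1}$ and $h\in2t+\z$. Let $\fs$ be the span of this triple. By \eqref{psi}, $\LL$ is a restricted $\fs$-module.

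\emph{Step 4: conclusion.}
Suppose that $[e,y]$ is a nonzero element of $\z$ for some $y\in\LL$, say $[e,y]=1_V$. The plane $\fc_\LL(e)$ is then stable under $\ad y$ and under $Q\colon w\mapsto\pi(ew)$, and $[Q,\ad y]=\Id$. Taking traces gives $p=2$, a contradiction. So \eqref{regular} shows that $\ad e$ has a single Jordan block on $\bar\LL$, of some size $n$ with $3\le n\le p$. The degrees occurring in $\bar\LL$ are $1,0,\ldots,2-n$. If $n>3$, then $-2$ occurs, hence so does $2$, and this forces $n=p$.

Suppose $n=p>3$. Then $\bar\LL$ is an indecomposable $\fs$-module with $\fs$ as a proper submodule. Lemma~\ref{sl2}(1) provides a standard triple $(e',h',f')$ in $\fs$ and a generator $\bar x$ of $\bar\LL$ of weight $\lambda\ne1$. The eigenspaces of $h'$ on $\bar\LL$ are lines and $\bar x\notin\fs$, so $\lambda\notin\{0,\pm2\}$. Lift $\bar x$ to an eigenvector $x\in\LL$. Then $[f',x]$ is central of weight $\lambda-2$, hence zero. Now Lemma~\ref{square}, with $\fa=0$, gives $\lambda=1$. This contradiction shows that $n=3$ and $\LL=\fs\oplus\z$.
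\end{proof}

\section{Root systems and the case of odd characteristic}\label{S4}

\subsection{}\label{frames}
By a \emph{frame} of $\LL$ we mean a basis $\{e_a\mid a\in\Phi\}$ of $\bigoplus_{\alpha\in\Gamma}\LL_\alpha$ consisting of root vectors, together with an involution $a\mapsto-a$ of the index set $\Phi$ and integers $\la b,a\ra$ for $a,b\in\Phi$, subject to the following conditions.
\begin{itemize}
\item[(F1)] For each $a$, the rule $\deg\ft=0$, $\deg e_b=\la b,a\ra$ defines a $\Z$-grading of the Lie algebra $\LL$. Also $\la a,a\ra=2$ and $\la b,-a\ra=-\la b,a\ra$.
\item[(F2)] The element $h_a:=[e_a,e_{-a}]$ lies in $\ft\setminus\{0\}$, and $[h_a,e_b]=\la b,a\ra e_b$.
\item[(F3)] If $b\ne a$ and $n=\la b,a\ra>0$, then $(\ad e_{-a})^ne_b$ is a nonzero multiple of some $e_c$.
\item[(F4)] Put $\hat b=(\la b,a\ra)_{a\in\Phi}\in\Z^\Phi$. If $\hat b\in\{\hat a,2\hat a\}$, then $b=a$.
\end{itemize}

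Given a frame, we identify $b$ with $\hat b$, as (F4) allows. By (F1) and (F2), the involution becomes multiplication by $-1$. By (F1) and (F3), $\Phi$ is stable under the reflections $b\mapsto b-\la b,a\ra a$. Hence $\Phi$ is a root system in its rational span \cite[Ch.~VI, \S1]{Bou}, with Cartan integers $\la b,a\ra$, and it is reduced by (F4). The Lie algebra $\LL$ is graded by $\Z\Phi$, with $\ft$ in degree $0$ and $\kk e_a$ in degree $a$.

Choose simple roots $a_1,\ldots,a_l$. If $c$ is positive and not simple, then $n=\la c,a_i\ra>0$ for some $i$, the root $b=c-na_i$ is positive, and $e_c$ is a multiple of $(\ad e_{a_i})^ne_b$ by (F3). So the $e_{a_i}$ generate $\bigoplus_{a>0}\kk e_a$, and similarly for the negative roots. In particular, there is a homomorphism $\Z\Phi\to\ft^*$, $a\mapsto{\rm d}a$, such that $e_a$ has $\ft$-weight ${\rm d}a$ for all $a\in\Phi$.

\subsection{}
In odd characteristic we obtain a frame by integrating the subalgebras $\fs_\alpha$.

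\begin{Proposition}\label{odd}
If $p>2$, then every Richardson algebra has a frame.
\end{Proposition}
\begin{proof}
Choose $e_\alpha\in\LL_\alpha$ for $\alpha\in\Gamma$ in such a way that each $(e_\alpha,h_\alpha,e_{-\alpha})$, with $h_\alpha=[e_\alpha,e_{-\alpha}]$, is a standard triple spanning $\fs_\alpha$. Fix $\alpha\in\Gamma$.

We first show that $\LL$ is a restricted $\fs_\alpha$-module. Let $x$ be a nilpotent element of $\fs_\alpha\cong\fsl_2$. Then $\pi(x_s)$ and $\pi(x^p)$ centralise $\LL(\alpha)$, so they lie in $\ker\alpha$. By Lemma~\ref{basic}(1), the element $y=\pi(x_n)=x-\pi(x_s)$ lies in
\[
\LL(\alpha)\cap[y,\LL]=[y,\LL(\alpha)]\subseteq\fs_\alpha.
\]
Hence $\pi(x_s)=0$. The operator $(\ad x)^p=\ad\pi(x^p)$ on $\LL$ is now both nilpotent and semisimple, so it is zero. As nilpotent elements span $\fsl_2$, the module is restricted.

Next we show that it is semisimple. The zero weight space of $\ker\alpha$ is $\fs_\alpha\oplus\ker\alpha$. Any other weight space has the form $M=\bigoplus_{c\in\kk}\LL_{\beta+c\alpha}$. By Proposition~\ref{rank1} the eigenspaces of $h_\alpha$ on $M$ are lines, and the eigenvalues lie in $\F_p$. So $\dim M\le p$. If $M$ were not semisimple, the triple and the vector given by Lemma~\ref{sl2}(1) would contradict Lemma~\ref{square} with $\fa=\ker\alpha$.

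Thus $\LL$ is the direct sum of $\ker\alpha$, $\fs_\alpha$, and simple restricted $\fs_\alpha$-modules spanned by root vectors. Let $\SL_2$ act on each simple summand in the usual way. By Lemma~\ref{sl2}(2) this action preserves the Lie bracket. The diagonal torus of $\SL_2$ fixes $\ft$ and acts on each $e_\beta$ with an integral weight, which we call $\la\beta,\alpha\ra$. Taking $\Phi=\Gamma$, we get (F1), (F2) and (F3) from the structure of the modules $L(m)$.

Finally, suppose $\beta\ne\alpha$ and $\hat\beta=c\hat\alpha$ with $c\in\{1,2\}$. By (F3), $(\ad e_{-\alpha})^ce_\beta$ is nonzero. It has degree $0$ in all our gradings, so it lies in $\ft$. Hence $\beta=c\alpha$ in $\ft^*$, and Proposition~\ref{rank1} gives $\beta=-\alpha$. But then $\hat\beta=-\hat\alpha$. This contradiction proves (F4).
\end{proof}

\section{The case of characteristic two}\label{S5}

\subsection{}
Throughout this section $p=2$. Since $\pi(x^2)\in\ft$ for $x\in\ft$, the algebra $\ad\ft$ is a torus of $\gl(\LL)$. So the roots lie in an $\F_2$-form of $(\ad\ft)^*$. It follows that distinct roots $\alpha,\beta$ are linearly independent and $\Gamma\cap(\kk\alpha+\kk\beta)\subseteq\{\alpha,\beta,\alpha+\beta\}$.

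Call $\alpha\in\Gamma$ \emph{thin} if $\dim\LL_\alpha=1$ and \emph{thick} if $\dim\LL_\alpha=2$. For a thick root we write $[x,y]=\omega_\alpha(x,y)h_\alpha$ for $x,y\in\LL_\alpha$. Here $0\ne h_\alpha\in\ker\alpha$ and $\omega_\alpha$ is a non-degenerate alternating form.

\begin{Lemma}\label{small}
Let $\LL$ be an indecomposable Richardson algebra and let $\alpha\in\Gamma$.
\begin{itemize}
\item[(1)] If $\alpha$ is thin and $\LL_\alpha$ is an ideal, then $\LL\cong\fb$.
\item[(2)] If $\alpha$ is thick and $h_\alpha$ is central, then $\Gamma=\{\alpha\}$ and $\LL\cong\gl_2$.
\item[(3)] If $\alpha$ is thick and $h_\alpha$ is not central, then $h_\alpha$ can be scaled so that $(\ad h_\alpha)^2=\ad h_\alpha$. There is then a quadratic form $q_\alpha$ on $\LL_\alpha$ with polar form $\omega_\alpha$ such that $(\ad x)^2=q_\alpha(x)\ad h_\alpha$ for all $x\in\LL_\alpha$.
\end{itemize}
\end{Lemma}
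\begin{proof}
Let $V$ be minimal.

(1) Write $\LL_\alpha=\kk e$ and $[x,e]=\xi(x)e$ for $x\in\LL$. Then $\xi$ is nonzero and vanishes on $[\LL,\LL]$. Moreover, $\xi=e\cdot\eta$ for any $\eta\in\LL^*$ with $\eta(e)=1$. By Lemma~\ref{minimal}(2), the operator $[e,\sigma(\eta)]=\sigma(\xi)$ is invertible and commutes with $e$. Lemma~\ref{basic}(3) gives $\ker\xi=\fc_\LL(e)\subseteq\kk e$, so $\dim\LL=2$.

(2) Choose $x,y\in\LL_\alpha$ with $[x,y]=h_\alpha$. This is a nonzero scalar operator, so Lemma~\ref{basic}(3) gives $\ker\alpha\subseteq\ft\cap[x,\LL]=\kk h_\alpha$. Hence $\LL=\LL(\alpha)$, and Proposition~\ref{rank1} applies.

(3) Let $0\ne x\in\LL_\alpha$. The element $\pi(x^2)$ commutes with $\ft$ and $x$, so it lies in $\ker\alpha$. Thus $(\ad x)^2$ is semisimple on $\LL$ and zero on $\LL(\alpha)$. It follows that $w=\pi(x_s)$ lies in $\ker\alpha$ and $(\ad x)^2=(\ad w)^2$. By Lemma~\ref{basic}(1),
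\[
x-w\in\LL(\alpha)\cap[x-w,\LL]=[x,\LL(\alpha)]=\kk x\oplus\kk h_\alpha.
\]
So $w\in\kk h_\alpha$ and $(\ad x)^2\in\kk(\ad h_\alpha)^2$. Polarising, we get $\ad h_\alpha\in\kk(\ad h_\alpha)^2$, and both assertions follow.
\end{proof}

\subsection{}
The following lemma serves to exclude the affine algebra $\gl_2\ltimes\kk^2$.

\begin{Lemma}\label{linear}
Let $u_1,u_2,X,C$ be endomorphisms of a vector space $W$ such that
\[
u_1^2=u_2^2=[u_1,u_2]=0,\qquad[X,u_1]=0,\qquad[X,u_2]=u_1,\qquad[u_2,[u_1,C]]=0.
\]
Then $\tr(Cu_1)=0$.
\end{Lemma}
\begin{proof}
Regard $W$ as a module over $A=\kk[u_1,u_2]/(u_1^2,u_2^2)$. Replacing $X$ and $C$ by their diagonal blocks, we may assume that this module is indecomposable. The operator $B=u_1C+Cu_1$ is an $A$-endomorphism, so it has a single eigenvalue $\mu$. Since $B$ agrees with $u_1C$ on $u_1W$, we have
\[
\tr(Cu_1)=\tr\big(u_1C|_{u_1W}\big)=\mu\dim u_1W.
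\]
Suppose this is nonzero. Then $\dim u_1W$ is odd and $B$ is invertible. As $B$ maps $\ker u_1$ into $u_1W$, we get $\ker u_1=u_1W$.

If $u_1u_2W\ne0$, then $W$ contains a copy of the injective module $A$, so $W\cong A$ and $\dim u_1W=2$. Hence $u_1u_2W=0$. Both $u_i$ therefore induce maps $\bar u_i\colon W/u_1W\to u_1W$, and $\bar u_1$ is bijective. The operator $X$ acts on these two spaces, and $[X,\bar u_1^{-1}\bar u_2]=\Id$ on $W/u_1W$. This is impossible in odd dimension.
\end{proof}

\subsection{}
For the rest of this section $\LL$ is an indecomposable Richardson algebra, not isomorphic to $\fb$ or $\gl_2$. We normalise the $h_\alpha$ for all thick roots as in Lemma~\ref{small}(3). Each $q_\alpha$ has exactly two isotropic lines, and we call these the \emph{root lines} in $\LL_\alpha$. If $a$ is one of them, $-a$ denotes the other. Two distinct roots $\alpha,\beta$ are \emph{linked} if $[\LL_\alpha,\LL_\beta]\ne0$.

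\begin{Lemma}\label{linked}
Let $\alpha,\beta$ be linked and put $\gamma=\alpha+\beta$. Then $\alpha,\beta,\gamma$ are thick and $\beta(h_\alpha)=1$. The root lines in $\LL_\alpha$, $\LL_\beta$, $\LL_\gamma$ can be labelled $\pm a$, $\pm b$, $\pm d$ so that the relations
\begin{equation}\label{A2}
[a,b]=-d,\qquad[-a,-b]=d,\qquad[a,-b]=0
\end{equation}
hold, together with those obtained by permuting $a,b,d$.
\end{Lemma}
\begin{proof}
The three root spaces lie in a single indecomposable summand $\KK$ of $\fc_\LL(\ker\alpha\cap\ker\beta)$. This is a Richardson algebra with exactly three roots, and its Cartan subalgebra $\ft'=\ft\cap\KK$ has dimension at least $2$. Since $\dim\KK/[\KK,\KK]\le1$ by Lemma~\ref{minimal}(2), at least one of the three roots is thick.

Let $\delta\in\{\alpha,\beta,\gamma\}$ be thick. By Lemma~\ref{small}(2), $h_\delta$ is not central in $\KK$, so the other two roots take the value $1$ on $h_\delta$. Any $x\in\LL_\delta$ with $q_\delta(x)\ne0$ then interchanges the other two root spaces bijectively. So either all three roots are thick, or $\delta$ is the only thick one.

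Suppose the latter, and let $U$ be the sum of the two thin root spaces. Then $[U,U]\subseteq\LL_\delta$, and the Jacobi identity gives $[[U,U],\LL_\delta]=0$. As $\omega_\delta$ is non-degenerate, $U$ is an abelian ideal of $\KK$. Let $x$ span a root line in $\LL_\delta$. On $U$ the operator $\ad x$ has square zero, and it is nonzero because $h_\delta\in[x,\LL_\delta]$ acts as the identity. So $U$ has a basis of root vectors $u_1,u_2$ with $[x,u_1]=0$ and $[x,u_2]=u_1$.

Embed $\KK$ into $\gl(W)$, where $W$ is a minimal Richardson module for $\KK$. By Lemma~\ref{minimal}(1), each $u_i^2$ is scalar. If $u_i$ were invertible, then, as $u_i\in[u_i,\ft']$, Lemma~\ref{basic}(3) would give $\fc_\KK(u_i)\subseteq U$. This is false, since $\fc_\KK(u_i)\cap\ft'\ne0$. Hence $u_i^2=0$. Now take $\xi\in\KK^*$ with $\xi(u_1)=1$ and put $C=\sigma(\xi)\in\gl(W)$. Then $\tr(Cu_1)=1$, while $[u_2,[u_1,C]]=0$ because $[U,[U,\KK]]=0$. This contradicts Lemma~\ref{linear}.

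Thus all three roots are thick. Evaluating $\alpha$ on the Jacobi identity gives
\[
\omega_\gamma([x,y],w)=\omega_\beta([w,x],y)\qquad(x\in\LL_\alpha,\ y\in\LL_\beta,\ w\in\LL_\gamma).
\]
So $\ad x$ has the same rank on $\LL_\beta$ as on $\LL_\gamma$. Let $x,x'$ span the two root lines of $\LL_\alpha$, with $[x,x']=h_\alpha$. On $\LL_\beta\oplus\LL_\gamma$ we have $(\ad x)^2=(\ad x')^2=0$ and $[\ad x,\ad x']=\Id$. Hence the kernel of $\ad x$ on this space equals its image, meets each of $\LL_\beta$ and $\LL_\gamma$ in a line, and meets the kernel of $\ad x'$ trivially. These two lines are root lines, because an anisotropic vector of $\LL_\beta$ or $\LL_\gamma$ acts injectively on $\LL_\alpha$.

We have shown that a root line $a\subset\LL_\alpha$ commutes with exactly one root line of $\LL_\beta$, and $-a$ commutes with the other. Moreover, if $b\subset\LL_\beta$ is the root line with $[a,b]\ne0$, then $[a,b]$ is the root line of $\LL_\gamma$ commuting with $a$. These statements remain true when $\alpha,\beta,\gamma$ are permuted. Putting $-d:=[a,b]$, we obtain all the relations \eqref{A2}.
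\end{proof}

\begin{Proposition}\label{even}
If $p=2$, then every indecomposable Richardson algebra other than $\fb$ and $\gl_2$ has a frame.
\end{Proposition}
\begin{proof}
By Lemma~\ref{linked} a thin root is linked to no root, so its root space is an ideal. Lemma~\ref{small}(1) then shows that all roots are thick. Let $\Phi$ be the set of root lines, and choose $e_a\in a$ with $[e_a,e_{-a}]=h_\alpha$ for $a\subset\LL_\alpha$. Put $\la\pm a,a\ra=\pm2$, and for $b\ne\pm a$ put
\[
\la b,a\ra=\begin{cases}-1&\text{if }[e_a,e_b]\ne0,\\ \phantom{-}1&\text{if }[e_{-a},e_b]\ne0,\\ \phantom{-}0&\text{otherwise.}\end{cases}
\]
By Lemma~\ref{linked} this is well defined and changes sign with each argument. The value $0$ occurs exactly when the underlying roots $\alpha,\beta$ are not linked, and then $\beta(h_\alpha)=0$. Conditions (F2), (F3) and (F4) follow at once.

For (F1) we must show that $\la a,c\ra+\la b,c\ra+\la d,c\ra=0$ for every triple $a,b,d$ as in \eqref{A2} and every $c\in\Phi$. This is clear if $c\in\{\pm a,\pm b,\pm d\}$. Otherwise the three terms lie in $\{0,\pm1\}$, and their sum is even by (F2). If it is nonzero then, after permuting $a,b,d$ and replacing $c$ by $-c$ if necessary, the terms are $-1,-1,0$. So $e_c$ commutes with $e_{-a}$ and $e_{-d}$, but not with $e_b$. This is impossible, since $[-a,-d]=b$.
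\end{proof}

\section{The classification of Richardson algebras}\label{S6}

\subsection{}
In this subsection and the next, $\LL$ is an indecomposable non-abelian Richardson algebra and $V$ is minimal. If $p=2$, we assume that $\LL$ is not isomorphic to $\fb$ or $\gl_2$. We use the frame given by Proposition~\ref{odd} or \ref{even} and the notation of Subsection~\ref{frames}.

\begin{Lemma}\label{good}
The weights ${\rm d}a_1,\ldots,{\rm d}a_l$ are linearly independent, and $p$ is good for $\Phi$.
\end{Lemma}
\begin{proof}
Each $\ad e_a$ is nilpotent on $\LL$, so $(e_a)_s$ is scalar by Lemma~\ref{minimal}(1). Suppose first that some $e_a$ is invertible. As $e_a\in[e_a,\ft]$, Lemma~\ref{basic}(3) gives $\ker{\rm d}a\subseteq\kk h_a$. For $p>2$ this forces $\dim\ft=1$ and $\LL\cong\fsl_2$. For $p=2$ it forces $\dim\ft\le2$, so $|\Gamma|\le3$. In that case $\Gamma$ contains a linked pair, because $h_a$ is not central, and Lemma~\ref{linked} shows that $\Phi$ has type ${\rm A}_2$ with ${\rm d}a_1\ne{\rm d}a_2$. The lemma holds in both cases.

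So assume that all $e_a$ are nilpotent on $V$. Let $B\subset\Phi$ be linearly independent over $\mathbb Q$, and suppose that every root in $\Z B$ has coefficients of one sign with respect to $B$. We claim that the ${\rm d}b$ with $b\in B$ are linearly independent over $\kk$.

Indeed, $B$ lies in a positive system. By the Engel--Jacobson theorem on weakly closed sets \cite[Ch.~II]{Jac}, the space $Y=\bigoplus_{b\in B}\kk e_b$ consists of nilpotent operators. Lemma~\ref{basic}(2) gives $y\in Y$ with $Y\subseteq[y,\LL]$. Grade $\LL$ by $\Z\Phi/\Lambda$, where $\Lambda$ is generated by the differences of elements of $B$. Then $Y$ is homogeneous, and the component of degree zero is $\ft$, because $\Lambda$ contains no roots. Hence $Y\subseteq[y,\ft]$, which proves the claim.

Taking $B=\{a_1,\ldots,a_l\}$ gives the first assertion. If $p$ is bad, some component of $\Phi$ has highest root $\theta=\sum_{i\in I}m_ia_i$ with $m_j=p$ for some $j\in I$. Put $B=\{-\theta\}\cup\{a_i\mid i\in I,\ i\ne j\}$. A root in $\Z B$ has $a_j$-coefficient $0$ or $\pm p$, and the maximality of $\theta$ shows that $B$ satisfies our hypothesis. But ${\rm d}\theta=\sum_{i\ne j}m_i\,{\rm d}a_i$, contrary to the claim.
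\end{proof}

\subsection{}
We can now identify $\LL$.

\begin{Proposition}\label{identify}
The Lie algebra $\LL$ is of type {\rm(b)} or {\rm(c)}.
\end{Proposition}
\begin{proof}
Put $h_i=h_{a_i}$, $\ft_0=\sum_i\kk h_i$ and $\z=\z(\LL)$. The elements $e_{\pm a_i}$ generate the ideal $\ft_0\oplus\bigoplus_a\kk e_a$, and this ideal is $[\LL,\LL]$. So $\z\subseteq\ft_0$. By Lemma~\ref{good}, the map $({\rm d}a_1,\ldots,{\rm d}a_l)\colon\ft\to\kk^l$ is onto, and its kernel is $\z$. The image of $\ft_0$ has codimension $m$, where $m$ is the corank of the Cartan matrix modulo $p$. Thus Lemma~\ref{minimal}(2) gives
\[
m=\dim\LL/[\LL,\LL]\le1.
\]
Also $\dim\ft_0=l-m+\dim\z\le l$, so $\dim\z\le m$. As $p$ is good, $m$ is the number of components of $\Phi$ of type ${\rm A}_{n-1}$ with $p\mid n$. Let $\g_0$ be the sum of the algebras of type (b) attached to the remaining components, and put
\[
\g=\begin{cases}\g_0&\text{if }m=0,\\ \g_0\oplus\pgl_n&\text{if }m=1\text{ and }\z=0,\\ \g_0\oplus\gl_n&\text{if }m=1\text{ and }\z\ne0.\end{cases}
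\]
In the second case $n>2$, for otherwise $p=2$ and some $h_i$ is a nonzero central element.

The data $(\ft,\{{\rm d}a_i\},\{h_i\})$ are determined up to isomorphism by $\Phi$ and $\dim\z$. Indeed, if $\z=0$, then the ${\rm d}a_i$ are coordinates on $\ft$. If $\z\ne0$, then the $h_i$ are linearly independent, and we complete them to a basis of $\ft$ by lifting a fixed vector of $\kk^l$ outside the image of $\ft_0$. So there is a linear isomorphism $\phi$ from $\ft$ onto the usual Cartan subalgebra of $\g$ which matches the simple roots and the coroots.

We conclude by the familiar graph argument; compare \cite[14.2]{Hum}. Both $\LL$ and $\g$ are graded by $\Z\Phi$ and generated by their components of degrees $0$ and $\pm a_i$; for $\g$ this holds because $p$ is good. In both algebras opposite root vectors have nonzero bracket, so every nonzero graded ideal meets the component of degree zero. Let $e'_{\pm a_i}$ be the Chevalley generators of $\g$, and let $\Delta\subseteq\LL\oplus\g$ be generated by the graph of $\phi$ and the pairs $(e_{\pm a_i},e'_{\pm a_i})$. The relations $[e_{a_i},e_{-a_j}]=\delta_{ij}h_i$ and their counterparts in $\g$ show that the component of degree zero of $\Delta$ is the graph of $\phi$. The two projections of $\Delta$ are surjective, and the kernel of each is a graded ideal of the other algebra with no component of degree zero. Hence $\LL\cong\Delta\cong\g$.

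Since $\LL$ is indecomposable, it remains to exclude $\LL=\pgl_n$ with $p\mid n$. The trace pairing identifies $\LL^*$ with $\fsl_n$, and the identity matrix gives a nonzero $\xi\in\LL^*$ vanishing on $[\LL,\LL]$. Differentiation and multiplication by $T$ on $\kk[T]/(T^n)$ give traceless matrices $u,v$ whose commutator is the identity. So $\xi=x\cdot\eta$ for some $x\in\LL$ and $\eta\in\LL^*$, and $\sigma(\xi)=[x,\sigma(\eta)]$. By Lemmas~\ref{minimal}(2) and \ref{basic}(3), $p$ divides $\dim\LL=n^2-1$, a contradiction.
\end{proof}

\subsection{}\label{converse}
Direct summands of Richardson algebras are Richardson. So Proposition~\ref{identify} proves the ``only if'' part of Theorem~\ref{A}(1).

Conversely, each algebra of type (a), (b) or (c) has a restricted module with non-degenerate trace form. One can take the natural module for $\gl_n$ and the classical types, and the adjoint module for the exceptional types; see also \cite[Prop.~8.1]{Gar}. For $p=2$, the space $\kk e_{21}\oplus\kk(e_{11}+e_{22})$ is a $\fb$-stable complement to $\fb$ in $\gl_2$. Finally, if each $V_i$ is Richardson for $\LL_i$, then the composite
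\[
\textstyle\gl\big(\bigoplus_iV_i\big)\longrightarrow\bigoplus_i\gl(V_i)\longrightarrow\bigoplus_i\LL_i
\]
is an equivariant projection. This proves the ``if'' parts of Theorem~\ref{A}.

\subsection{}
It remains to determine the $p$-operation. Let $\LL$ be a restricted subalgebra of $\gl(V)$, with $V$ Richardson. By Lemma~\ref{basic}(1), $\z=\z(\LL)$ has no nonzero nilpotent elements, so it is a torus. By Theorem~\ref{A}(1), $\LL$ is the direct sum of an abelian ideal and ideals $\LL_1,\ldots,\LL_r$ of types (b), (c) and (d). Write $x\mapsto x^{(p)}$ for the usual $p$-operation of $\LL_i$, and keep $x^p$ for the power in $\gl(V)$. The map $F(x)=x^p-x^{(p)}$ from $\LL_i$ to $\z$ is $p$-semilinear.

By a \emph{root element} of $\LL_i$ we mean a $G$-conjugate of a root vector in type (b), a nilpotent matrix of rank one in type (c), and $e_{12}$ in type (d). Root elements span $[\LL_i,\LL_i]$, and each root element $e$ satisfies $e^{(p)}=0$ and $e\in[e,\LL_i]$. Write $e^p=s^p$ with $s\in\z$. Then $e-s$ is nilpotent, so $e-s\in[e,\LL_i]$ by Lemma~\ref{basic}(1). Hence
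\begin{equation}\label{central}
s\in\z(\LL_i)\cap[e,\LL_i].
\end{equation}
In type (c) the matrices in $[e,\gl_n]$ have rank at most $2$, and in types (b) and (d) the centre is zero. So $s=0$ and $F$ vanishes on $[\LL_i,\LL_i]$, except possibly when $p=2$ and $\LL_i\cong\gl_2$.

In that case put $c=[e_{12},e_{21}]$ and $P=\kk e_{12}\oplus\kk e_{21}$. Each nonzero $x\in P$ is the sum of a root element and a multiple of $c$, so \eqref{central} gives $x^2\in\kk c^2$. Polarising, we get $c\in\kk c^2$. Thus $\kk c$ is spanned by a toral element $c'$, and $x^2=q(x)c'$ for a non-degenerate quadratic form $q$ on $P$. Let $e,f$ be a hyperbolic basis of $P$. Then $e_{11},e,f,c'$ satisfy the same commutation relations as $e_{11},e_{12},e_{21},c$. If we use them to identify $\LL_i$ with $\gl_2$, then $F$ vanishes on $[\LL_i,\LL_i]$ in this case too.

In type (b) put $\LL_i'=\LL_i$. In types (c) and (d), choose $s_i\in\z$ with $s_i^p-s_i=-F(e_{11})$, which is possible because $\z$ is a torus, and put $\LL_i'=[\LL_i,\LL_i]\oplus\kk(e_{11}+s_i)$. The element $e_{11}+s_i$ is toral. So each $\LL_i'$ is a restricted ideal, isomorphic to $\LL_i$ with its usual $p$-operation. Let $\fa$ be a subtorus of $\z$ complementary to the subtorus $\bigoplus_i\z(\LL_i)$. Then $\fa+\sum_i\LL_i'$ contains $\z$, hence all of $\LL$, and the sum is direct by a dimension count. This completes the proof of Theorem~\ref{A}.

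\section{The case of irreducible modules, and trace forms}\label{S7}

\subsection{}
We now prove Theorem~\ref{B}. Let $V$ be an irreducible restricted Richardson module for $\LL$, and decompose $\LL$ as in Theorem~\ref{A}(2). A summand of type (d) would give a nonzero ideal $[\fb,\fb]$ of $\LL$ acting nilpotently on $V$. This is impossible, since $V$ is irreducible and faithful.

Suppose there is a summand $\gl_n$ with $p\mid n$. Its identity matrix is a commutator $[u,v]$ with $u,v\in\gl_n$, and it acts on $V$ as a nonzero scalar. Lemma~\ref{basic}(3) gives $\fc_\LL(u)\subseteq[u,\LL]\subseteq\gl_n$, so there are no other summands. If there is no summand of type (c), then Schur's lemma allows at most one of type (a).

Thus $\LL\cong\Lie(G)$ with $G$ as in (i) or (ii). The derived subgroup of $G$ is simply connected. By Curtis' theorem \cite[II.3.15]{Jan}, every simple restricted $\Lie(G)$-module therefore comes from a simple rational $G$-module.

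\subsection{}
For the converse, the natural module settles case (ii). In case (i) we use Premet's construction \cite[Prop.~3.9 and Corollary~3.10]{P23}. It is shown there that each algebra of type (b) has an irreducible restricted module of dimension prime to $p$ with non-degenerate trace form. The standing assumption $p>3$ of \cite[\S3]{P23} is not needed for this, since for $p\le3$ only classical types occur and the modules chosen there still work. They are:
\begin{itemize}
\item the natural module for $\fsl_n$ and $\mathfrak{sp}_{2n}$, when $p\nmid n$;
\item a spin or half-spin module in the orthogonal types, whose dimension and Dynkin index are powers of $2$;
\item for $\mathfrak{sp}_{2n}$ with $p=3$ dividing $n$, the nontrivial composition factor of $\bigwedge^2\kk^{2n}$, which has dimension $n(2n-1)-2$ and whose trace form is $2n-2$ times that of the natural module.
\end{itemize}
Let $V$ be the tensor product of such modules over the simple factors of $G_0$. If the factor $\GL_1$ is present, let it act by scalar multiplication. Then $V$ is irreducible and restricted, and its trace form is an orthogonal sum of non-degenerate forms on the summands of $\Lie(G)$. So $V$ is Richardson, and Theorem~\ref{B} follows.

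\subsection{}
Finally we prove Corollary~\ref{C}. A Lie algebra $\LL$ with a non-degenerate trace form $(\,\cdot\,,\,\cdot\,)$ is Richardson, so Theorem~\ref{A}(1) applies. Suppose $\fb$ is a summand, and write $h=e_{11}$ and $e=e_{12}$. Then $(e,x)=([h,e],x)=(h,[e,x])=0$ for all $x\in\fc_\LL(e)$, and $(e,h)=([h,e],h)=0$. As $\LL=\kk h\oplus\fc_\LL(e)$, the form is degenerate. So only types (a), (b) and (c) occur. The converse follows by taking the direct sum of the modules listed in Subsection~\ref{converse}.

\begin{Remark}
By Theorem~\ref{A} and Corollary~\ref{C}, for $p>2$ a Lie algebra is Richardson if and only if it has a non-degenerate trace form. The corresponding statement for an individual module is false: the last remark of \cite{P23} exhibits Richardson modules for $\fsl_2$ in characteristic $3$ whose trace form vanishes.
\end{Remark}

\end{document}
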